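\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\C}{{\cal C}}
\newcommand{\Z}{{\cal Z}}
\newcommand{\M}{{\cal M}}
\newcommand{\J}{{\cal J}}
\newcommand{\GG}{{\bf G}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fx}{{\mathfrak x}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
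\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\BiGal}{BiGal}

\title{The inverse problem for the Brauer group\\ of a Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which groups occur as the full Brauer group $BQ(k,H)$ of a finite-dimensional Hopf algebra over an algebraically closed field of positive characteristic. They are exactly the linear algebraic groups, and each of them occurs for a triangular Hopf algebra with trivial lazy cohomology. In characteristic zero, the groups occurring for semisimple Hopf algebras are exactly the finite groups. Each finite group can moreover be realized so that no non-trivial class comes from an automorphism, a lazy cocycle, a bi-Galois object or a partial dualization. Hence the Bruhat-type decomposition proposed by Lentner and Priel fails in general.
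\end{abstract}

\section*{Introduction}

The Brauer group $BM(k,H,R)$ of a finite-dimensional quasitriangular Hopf algebra classifies the Azumaya algebras in its braided category of modules \cite{CVZ}. It is a subgroup of the full Brauer group $BQ(k,H)$, which is the Brauer group of the Drinfeld double and is defined for every finite-dimensional $H$. Carnovale \cite{Ca} computed $BM$ for all triangular Hopf algebras over an algebraically closed field of characteristic zero. It is the product of a Schur multiplier, a vector group and possibly ${\mathbb Z}_2$.

The full Brauer group is known only for special families. Over ${\mathbb C}$ it is a finite orthogonal group for the group algebra of an abelian group \cite{ENO2}, and other group algebras are treated in \cite{NR}. It is $PSp_{2n}({\mathbb C})\times{\mathbb Z}_2$ for the Hopf algebra $E(n)$ \cite{BN}. Adjoint simple groups arise from small quantum groups \cite{DEN}.

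These answers suggest that $BQ(k,H)$ is assembled from a few ingredients visible in $H$. In \cite{Ca} it is anticipated that the full Brauer group is related to the second lazy cohomology group $H^2_L(H)$, in analogy with the classical crossed product theorem. Lentner and Priel \cite{LP} proposed a precise formula, and left its general validity open:
\[
BQ(k,H)=\bigcup_{r}\ {\cal BV}\cdot{\cal EV}\cdot r .\tag{$*$}
\]
Here ${\cal BV}$ and ${\cal EV}$ are the images of the groups of bi-Galois objects of $H^*$ and of $H$. They contain the images of the Hopf automorphisms and of the lazy cocycles. The element $r$ runs through the partial dualizations of \cite{BLS}.

In this paper we ask which groups occur as full Brauer groups. It is known that $BQ(k,H)$ is a linear algebraic group when $k=\bar k$, see \cite{DEN}. In positive characteristic there is no other restriction.

\medskip
\noindent{\bf Theorem }{\em Let $k=\bar k$ have positive characteristic. For every linear algebraic group $G$ over $k$ there is a finite-dimensional triangular Hopf algebra $(H,R)$ with
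$$BQ(k,H)\cong G(k),\qquad BM(k,H,R)=H^2_L(H)=H^2_L(H^*)=1.$$}

Thus every unipotent group, every exceptional group and every extension of a finite group by these is a Brauer group, and lazy cohomology need not detect any of it. The Hopf algebras in this theorem are cocommutative, so their Brauer classes come from automorphisms. Our second result shows that in general even automorphisms explain nothing.

\medskip
\noindent{\bf Theorem }{\em Let $k=\bar k$ have characteristic zero. For every finite group $G$ there is a semisimple Hopf algebra $H$ such that $BQ(k,H)\cong G$, the groups ${\cal BV}$ and ${\cal EV}$ are trivial, and no non-trivial class is a partial dualization.}

\medskip
For these algebras the right hand side of $(*)$ has a single element. Since $BQ(k,H)$ is finite for semisimple $H$ in characteristic zero, the theorem also solves the inverse problem in that class. We do not determine which groups occur for non-semisimple Hopf algebras in characteristic zero. All isomorphisms above are isomorphisms of abstract groups.

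The paper is organized as follows.
\begin{itemize}
\item In Section \ref{cocomm} we give conditions on a finite group scheme $\Gamma$ under which $BQ(k,k\Gamma)$ is its outer automorphism group. For finite groups in characteristic zero this method is due to Nikshych and Riepel \cite{NR}. The tensor subcategories of the double of a finite group scheme are studied in general in \cite{AG}.
\item In Section \ref{algebraic} we construct a group scheme satisfying these conditions with any prescribed outer automorphism group. We start from an algebra with automorphism group $G$, provided by Gordeev and Popov \cite{GP}, and encode it in a finite solvable subgroup scheme of some $PGL_n$. Taking the preimage under Frobenius then removes all commutative normal subgroups and all unwanted automorphisms, without creating central extensions.
\item In Section \ref{finite} we treat finite groups over any algebraically closed field, using a combinatorial encoding in the manner of Frucht \cite{Fr}. That every finite group is the outer automorphism group of a finite group was shown by Cornulier and Sambale \cite{Sa}. We need additional properties, so we use a different construction.
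\item In Section \ref{comparison} we pass to a Morita equivalent Hopf algebra, built from exact factorizations of the Mathieu group $M_{11}$, and prove the second theorem.
\end{itemize}

\section{Preliminaries}

The field $k$ is algebraically closed. Hopf algebras and their modules and comodules are finite-dimensional. We refer to \cite{EGNO} for tensor categories. If $K$ is an algebra in a tensor category $\C$, then $\C_K$ is the module category of right $K$-modules in $\C$.

\subsection{Finite group schemes}

For a finite group scheme $\Gamma$ we write $k\Gamma={\cal O}(\Gamma)^*$. This is a cocommutative Hopf algebra, hence it is triangular with $R=1\otimes1$. Its Hopf subalgebras correspond to the closed subgroup schemes of $\Gamma$, and those stable under the adjoint action correspond to the normal ones. We denote by $\Out(\Gamma)$ the group of automorphisms of $\Gamma$ modulo conjugations by elements of $\Gamma(k)$.

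In characteristic $p$, the closed subgroup schemes of height at most one of an affine algebraic group scheme correspond to the restricted subalgebras of its Lie algebra. Such a subgroup is normal if and only if the subalgebra is stable under the adjoint representation \cite[II, \S7]{DG}.

\subsection{The full Brauer group}

Let $\Z(H)$ be the braided category of Yetter--Drinfeld modules over $H$. It is the Drinfeld center of both the category of modules and the category of comodules of $H$. An $R$-matrix embeds $\Rep H$ in $\Z(H)$.

Azumaya algebras in the module category of a quasitriangular Hopf algebra are exact \cite{DZ}. Therefore the Brauer groups of \cite{CVZ} are Picard groups in the sense of \cite{DN}, and the following result applies. It is stated in \cite[Theorems 4.1, 4.3 and Corollary 4.6]{DN}. Complete proofs in the non-semisimple case, in any characteristic, are in \cite{SY}.

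\begin{theorem}\label{center}
The group $BQ(k,H)$ is isomorphic to the group $\Aut^{br}(\Z(H))$ of classes of braided autoequivalences of $\Z(H)$, and to the Brauer--Picard group of the category of $H$-modules or of $H$-comodules. If $(H,R)$ is triangular, every braided autoequivalence whose restriction to $\Rep H$ is isomorphic to the inclusion, as a tensor functor, comes from $BM(k,H,R)$.
\end{theorem}

In particular, $BQ(k,H)$ acts on the equivalence classes of exact module categories. The group and this action are preserved by Morita equivalences.

\begin{proposition}\label{necessary}{\rm(\cite{DEN}, \cite{ENO2})}
The group $BQ(k,H)$ is the group of $k$-points of a linear algebraic group. It is finite if $H$ is semisimple and ${\rm char}(k)=0$.
\end{proposition}
\pf We recall the argument. Let $D$ be the double of $H$. A tensor autoequivalence of $\Rep D$ preserves dimensions, because they are Frobenius--Perron dimensions. So it is isomorphic to the restriction along an algebra automorphism $f$ of $D$, with tensor structure given by a unit $J\in D\otimes D$. The pairs $(f,J)$ defining braided functors form a closed subgroup of $\Aut_{alg}(D)\ltimes(D\otimes D)^\times$. Those isomorphic to the identity form a closed normal subgroup, namely the image of $D^\times$. The quotient is a linear algebraic group. The last statement is Ocneanu rigidity. \qed

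\subsection{Lazy cohomology and bi-Galois objects}

The group $\BiGal(H)$ of bi-Galois objects is the group of classes of tensor autoequivalences of the category of $H$-comodules \cite{Sch}. The second lazy cohomology group $H^2_L(H)$ is the subgroup consisting of the tensor structures on the identity functor \cite{BC}. Hopf automorphisms also give elements of $\BiGal(H)$.

A tensor autoequivalence induces a braided autoequivalence of the center. This gives group morphisms from $\BiGal(H)$ and $\BiGal(H^*)$ to $BQ(k,H)$, whose images are ${\cal EV}$ and ${\cal BV}$.

\section{The full Brauer group of $k\Gamma$}\label{cocomm}

We shall consider the following conditions on a finite group scheme $\Gamma$.
\begin{itemize}
\item[(N)] Every commutative normal closed subgroup scheme of $\Gamma$ is trivial.
\item[(S)] Every central extension of $\Gamma$ by $\Gm$ splits.
\item[(M)] Every automorphism that is non-trivial in $\Out(\Gamma)$ changes the isomorphism class of some $\Gamma$-module.
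\end{itemize}
The subcategory $\Rep\Gamma\subset\Z(k\Gamma)$ consists of the objects with trivial coaction. Under condition (N) it can be recognized from the braiding $c$.

\begin{lemma}\label{recognize}
Assume {\rm(N)}. An object $X$ of $\Z(k\Gamma)$ lies in $\Rep\Gamma$ if and only if $c_{X,X}^2={\rm id}$.
\end{lemma}
\pf If the coaction is trivial then $c_{X,X}$ is the flip. For the converse, write the coaction as $\delta(x)=x_{(-1)}\otimes x_{(0)}$, and let $C\subset k\Gamma$ be the coalgebra of its matrix coefficients. By cocommutativity, the Yetter--Drinfeld condition reads
$$\delta(hx)=\ad(h_{(1)})(x_{(-1)})\otimes h_{(2)}x_{(0)}.$$
Hence $C$ is stable under the adjoint action.

The equality $c=c^{-1}$ says that $x_{(-1)}y\otimes x_{(0)}=y_{(0)}\otimes S(y_{(-1)})x$ for all $x,y\in X$. Applying $\delta$ to the first factor and using cocommutativity, we get
$$({\rm id}\otimes c)\bigl(\ad(x_{(-1)})(y_{(-1)})\otimes x_{(0)}\otimes y_{(0)}\bigr)=({\rm id}\otimes c^{-1})\bigl(y_{(-1)}\otimes x\otimes y_{(0)}\bigr).$$
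We may cancel $c=c^{-1}$. It follows that $\ad(a)(b)=\varepsilon(a)b$ for all $a,b\in C$, and so $ab=\ad(a_{(1)})(b)\,a_{(2)}=ba$. Thus $C$ generates a commutative Hopf subalgebra that is stable under the adjoint action. By (N) this subalgebra is $k$, so the coaction is trivial. \qed

\begin{proposition}\label{out}
Assume {\rm(N)} and {\rm(S)}. Then $BM(k,k\Gamma,1\otimes1)$ and $H^2_L(k\Gamma)$ are trivial, and the action of automorphisms on $\Z(k\Gamma)$ gives an isomorphism
$$\Out(\Gamma)\cong BQ(k,k\Gamma).$$
If {\rm(M)} also holds, then $H^2_L((k\Gamma)^*)$ is trivial.
\end{proposition}
\pf An Azumaya algebra for $R=1\otimes1$ is a matrix algebra $\End(W)$ with a morphism $\Gamma\to PGL(W)$. By (S) this morphism lifts to $GL(W)$, so the Brauer class is trivial.

A lazy cocycle on $k\Gamma$ is a $2$-cocycle $\Gamma\times\Gamma\to\Gm$. It defines a central extension, which splits by (S), so it is a coboundary. Since $(k\Gamma)^*$ is commutative, every coboundary is lazy. Hence $H^2_L(k\Gamma)=1$.

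By Lemma \ref{recognize}, every braided autoequivalence of $\Z(k\Gamma)$ restricts to a symmetric tensor autoequivalence of $\Rep\Gamma$. As $k=\bar k$, any two symmetric fibre functors on $\Rep\Gamma$ are isomorphic. By Tannaka duality \cite{DM}, the group of classes of symmetric autoequivalences of $\Rep\Gamma$ is therefore $\Out(\Gamma)$. So restriction gives a morphism
$$\Aut^{br}(\Z(k\Gamma))\longrightarrow\Out(\Gamma).$$
It is surjective, because automorphisms of $\Gamma$ act on $\Z(k\Gamma)$. Its kernel comes from $BM(k,k\Gamma,1\otimes1)$ by Theorem \ref{center}, so it is trivial.

Finally, an element of $H^2_L((k\Gamma)^*)$ is a tensor autoequivalence $T$ of $\Rep\Gamma$ whose underlying functor is the identity. The induced autoequivalence of $\Z(k\Gamma)$ preserves $\Rep\Gamma$ by Lemma \ref{recognize}, and it restricts to $T$. Hence $T$ is symmetric, and it is isomorphic to the functor given by an automorphism of $\Gamma$. By (M) this automorphism is inner, so the class of $T$ is trivial. \qed

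\section{Linear algebraic groups}\label{algebraic}

In this Section ${\rm char}(k)=p>0$ and $q=p^3$. We fix a linear algebraic group $G$ over $k$. By \cite[Theorem 1]{GP} there is a non-zero finite-dimensional algebra $\fa$, not necessarily associative or unital, with $\Aut(\fa)\cong G(k)$.

Let $d=\dim\fa$, and choose $e\ge4$ such that $n=2d+e+1$ is prime to $p$. We put
$$V^-=\fa\oplus kv_0,\qquad V^+=\fa\oplus kv_1\oplus\cdots\oplus kv_e,\qquad V=V^-\oplus V^+ .$$
Thus $\dim V=n\ge7$ and $\dim V^-\ne\dim V^+$.

Let $\GG=PGL(V)$. Since $p\nmid n$, its Lie algebra is $\g=\mathfrak{sl}(V)$, this Lie algebra is simple, its trace form is non-degenerate, and $\Ad\colon\GG\to GL(\g)$ is a closed embedding. We shall use two further facts.
\begin{itemize}
\item Every automorphism of $\g$ comes from an automorphism of $\GG$, and $\Aut(\GG)$ is generated by the inner automorphisms and the inverse transpose \cite{St}.
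\item Every central extension of the Lie algebra $\g$ splits \cite{KL}.
\end{itemize}

\subsection{The group scheme $\Gamma'$}

We identify $N=\Hom(V^-,V^+)$ with the subgroup $\{1+v : v\in N\}$ of $\GG$, and also with its Lie algebra. A pair $(g_-,g_+)\in GL(V^-)\times GL(V^+)$ acts on $N$ by $v\mapsto g_+vg_-^{-1}$. For $1\le j\le e$ and $a\in\fa$ we define elements of $N$ by
$$
\begin{array}{lll}
x_0(b)=b,\qquad& x_j(b)=0,\qquad& u_a(b)=ab\qquad(b\in\fa),\\
x_0(v_0)=0,& x_j(v_0)=v_j,& u_a(v_0)=a.
\end{array}
$$
Let $\fx$ be the span of $x_0,\dots,x_e$, and let $\fu=\{u_a : a\in\fa\}$. Evaluation at $v_0$ shows that $a\mapsto u_a$ is injective and that $\fu\cap\fx=0$.

\begin{lemma}\label{commutant}
Let $y_\pm\in\End(V^\pm)$. Then $y_+x=xy_-$ for all $x\in\fx$ if and only if there are $\varphi\in\End(\fa)$ and $c\in k$ such that both $y_+$ and $y_-$ restrict to $\varphi$ on $\fa$ and multiply every $v_j$ in their domain by $c$.
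\end{lemma}
\pf If the equations hold, then $y_-$ preserves $\ker x_0=kv_0$ and $\ker x_1=\fa$. This defines $c$ and $\varphi$. The equation for $x_0$ then determines $y_+$ on $\fa$, and the equation for $x_j$ determines $y_+(v_j)$. The converse is immediate. \qed

\begin{lemma}\label{form}
There is an $\Fq$-form $X$ of $\fx$ such that every pair $(g_-,g_+)$ preserving $X$ acts on $\fx$ by a scalar in $\Fq^\times$.
\end{lemma}
\pf Let $\Sigma\subset GL(\fx)$ be the closed subgroup of the maps preserving the rank of every element of $\fx$. The element $x_1$ has rank $1$ and $x_0+x_1$ has rank $d+1$. Hence $\Sigma$ does not contain $SL(\fx)$.

Let $\gamma\in GL_{e+1}(\Fq)$ be non-scalar. Its conjugates in $GL_{e+1}(k)$ generate a non-central normal subgroup, which contains $SL_{e+1}(k)$. Therefore the isomorphisms $h\colon k^{e+1}\to\fx$ with $h\gamma h^{-1}\in\Sigma$ form a proper closed subset of the irreducible variety of all isomorphisms.

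Choose $h$ outside these finitely many subsets, and put $X=h(\Fq^{e+1})$. A pair preserving $X$ preserves $\fx$, and it acts there by an element $s\in\Sigma$ with $h^{-1}sh\in GL_{e+1}(\Fq)$. So $s$ is a scalar. \qed

We fix such an $X$ and regard it as a finite subgroup of $N$. Let $U\cong\alpha_p^d$ be the Frobenius kernel of the vector subgroup $\fu\subset N$. Let $\Lambda\cong\Fq^\times$ be the subgroup of $\GG$ in which $t$ acts as $1$ on $V^-$ and as $t$ on $V^+$. Conjugation by $t\in\Lambda$ is multiplication by $t$ on $N$, so we obtain a finite subgroup scheme
$$\Gamma'=(U\times X)\rtimes\Lambda\subset\GG,\qquad \Gamma'(k)=X\rtimes\Lambda,\qquad\Lie\Gamma'=\fu .$$
We embed $\Aut(\fa)$ in $\GG(k)$ by letting it act on both copies of $\fa$ and fix all the $v_j$. An automorphism $\varphi$ then centralizes $X$ and $\Lambda$, and it maps $u_a$ to $u_{\varphi(a)}$.

\begin{lemma}\label{invariants}
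The $\Gamma'$-modules $\g$ and $\g^*$ have no non-zero invariants.
\end{lemma}
\pf The trace form identifies the two modules. Let $y\in\g$ be invariant. Invariance under $\Lambda$ means that $y=(y_-,y_+)$ is block diagonal. Invariance under $X$ means that it is given by $\varphi$ and $c$ as in Lemma \ref{commutant}. Invariance under $U$ gives $y_+u_a=u_ay_-$, and evaluation at $v_0$ gives $\varphi(a)=ca$. So $y$ is a scalar matrix of trace zero, and $y=0$. \qed

\begin{lemma}\label{stabilizer}
The stabilizer of $\Gamma'$ in $\Aut(\GG)$ consists of the conjugations by the elements of $\Gamma'(k)\times\Aut(\fa)$.
\end{lemma}
\pf These elements normalize $\Gamma'$. The product is direct: an element of $X\rtimes\Lambda$ lying in $\Aut(\fa)$ is block diagonal and centralizes $X$, so it is $1$.

Conversely, let $\psi$ stabilize $\Gamma'$. It preserves the normal Sylow $p$-subgroup $X$ of $\Gamma'(k)$. All complements of $X$ are conjugate, so after composing with a conjugation by an element of $X$ we may assume that $\psi(\Lambda)=\Lambda$. The eigenspaces of $\Lambda$ are $V^-$ and $V^+$, and they have different dimensions.

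Suppose that $\psi$ is not inner. Then it is induced by an isomorphism $V^*\to V$, which must map $(V^\pm)^*$ to $V^\pm$. So $\psi$ maps $N$ to the opposite subgroup $\Hom(V^+,V^-)$. This contradicts $\psi(X)=X$.

Hence $\psi$ is inner, and it is the conjugation by a pair $(g_-,g_+)$. By Lemma \ref{form}, after composing with an element of $\Lambda$, this pair acts trivially on $\fx$. So it is given by $\varphi\in GL(\fa)$ and $c\in k^\times$ as in Lemma \ref{commutant}. Since we work in $PGL(V)$, we may take $c=1$.

Finally, $\psi$ preserves $\Lie\Gamma'=\fu$. For each $a$ there is thus an $a'$ with $g_+u_a=u_{a'}g_-$. Evaluating at $v_0$ gives $a'=\varphi(a)$. Evaluating at $b\in\fa$ then gives $\varphi(ab)=\varphi(a)\varphi(b)$. \qed

\begin{lemma}\label{splitprime}
The group scheme $\Gamma'$ satisfies {\rm(S)}.
\end{lemma}
\pf Let $E$ be a central extension of $\Gamma'$ by $\Gm$, and let $kz=\Lie\Gm$. The Lie algebra of $E$ is an extension of $\fu$ by $kz$, and the adjoint action on it factors through $\Gamma'$. As $|\Lambda|$ is prime to $p$, we have
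$$\Lie E=kz\oplus\fu_1,$$
where $t\in\Lambda$ fixes $z$ and acts on $\fu_1\cong\fu$ by $t$.

In $\fu$ all brackets and $p$-th powers vanish. So brackets and $p$-th powers of elements of $\fu_1$ lie in $kz$. On the other hand, $t$ acts on them by $t^2$ and by $t^p$, and both characters of $\Lambda$ are non-trivial. Hence they vanish. Thus $\fu_1$ is the Lie algebra of a commutative subgroup $K\subset E$ of height one, which maps isomorphically onto $U$.

We claim that $K$ is normal. The subspace $\fu_1$ is stable under $\Lambda$, and under the preimage $\Gm\times K$ of $U$. An element $x\in X$ acts by
$$u\mapsto u+\beta(x,u)z\qquad(u\in\fu_1),$$
where $\beta$ is additive in $x$ and linear in $u$. Equivariance under $\Lambda$ gives $\beta(tx,tu)=\beta(x,u)$, that is, $\beta(tx,u)=t^{-1}\beta(x,u)$. If $\beta\neq0$, additivity forces $(1+t)^{-1}=1+t^{-1}$, or $t^2+t+1=0$, for all $t\in\Fq\setminus\{0,-1\}$. This is impossible because $q\ge8$. So $\beta=0$ and the claim follows.

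Now $E$ is the pull-back of the central extension $E/K$ of the finite group $X\rtimes\Lambda$. The group $H^2(X\rtimes\Lambda,k^\times)$ is detected on Sylow subgroups. It vanishes on $X$ because $k^\times$ is uniquely $p$-divisible. It vanishes on the other Sylow subgroups because they are cyclic and $k^\times$ is divisible. Hence $E/K$ splits, and so does $E$. \qed

\subsection{The group scheme $\Gamma$}

Fix a basis of $V$, and let $F\colon\GG\to\GG$ be the Frobenius morphism, which raises matrix entries to the $p$-th power. Let $\GG_1$ be its kernel. We define
$$\Gamma=F^{-1}(\Gamma').$$
This is a finite group scheme with $\Lie\Gamma=\g$, and there is an exact sequence
$$1\longrightarrow\GG_1\longrightarrow\Gamma\stackrel{F}{\longrightarrow}\Gamma'\longrightarrow1 .$$

\begin{lemma}\label{autom}
The group scheme $\Gamma$ satisfies {\rm(N)} and {\rm(M)}, and $\Out(\Gamma)\cong\Aut(\fa)$.
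\end{lemma}
\pf Let $A$ be a commutative normal subgroup scheme of $\Gamma$. Its Lie algebra is an abelian ideal of $\g$, hence it is zero, and $A\cap\GG_1=1$. Two normal subgroups with trivial intersection commute. So $A$ acts trivially on $\Lie\GG_1=\g$. Since $\Ad$ is an embedding, $A=1$. This proves (N).

Let $\theta$ be an automorphism of $\Gamma$. Its differential is an automorphism of $\g$, so it equals $d\psi$ for a unique $\psi\in\Aut(\GG)$. For every commutative $k$-algebra $B$ and every $\gamma\in\Gamma(B)$ we have
$$\Ad(\theta(\gamma))=d\theta\circ\Ad(\gamma)\circ d\theta^{-1}=\Ad(\psi(\gamma)).$$
Hence $\theta$ is the restriction of $\psi$. Therefore $\Aut(\Gamma)$ is the stabilizer of $\Gamma$ in $\Aut(\GG)$.

For $\psi\in\Aut(\GG)$ we have $F\psi=\psi'F$, where $\psi\mapsto\psi'$ is the automorphism of the group $\Aut(\GG)$ that fixes the inverse transpose and is given by $F$ on $\GG(k)$. The element $\psi$ stabilizes $\Gamma$ if and only if $\psi'$ stabilizes $\Gamma'$. Moreover $F$ maps $\Gamma(k)$ bijectively onto $\Gamma'(k)$. Lemma \ref{stabilizer} now gives $\Out(\Gamma)\cong\Aut(\fa)$.

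It remains to prove (M). It suffices to show that each $\varphi\neq1$ in $\Aut(\fa)$ moves a representation of the quotient $\Gamma'$. For a linear form $f$ on $N$, consider the representation
$$\rho_f(v,t)=\begin{pmatrix}t&f(v)\\0&1\end{pmatrix}\qquad(v\in U\times X,\ t\in\Lambda).$$
Twisting by $\varphi$ replaces $f$ by $f\circ\varphi$. An isomorphism between two such representations commutes with $\Lambda$, so it is diagonal. Hence $\rho_f\cong\rho_{f\circ\varphi}$ only if $f$ and $f\circ\varphi$ are proportional on $\fu\oplus\fx$.

Choose $f$ non-zero on $\fx$ and such that $f(u_{\varphi(a)})\ne f(u_a)$ for some $a$. Then $f$ and $f\circ\varphi$ agree on $\fx$ and differ on $\fu$, so they are not proportional. \qed

The Frobenius kernel $\GG_1$ has many central extensions by $\Gm$, given by $p$-characters. The next Lemma shows that none of the non-split ones extends to $\Gamma$.

\begin{lemma}\label{split}
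The group scheme $\Gamma$ satisfies {\rm(S)}.
\end{lemma}
\pf Let $E$ be a central extension of $\Gamma$ by $\Gm$. Its Lie algebra is a central extension of $\g$ by $kz=\Lie\Gm$, so there is a splitting $s\colon\g\to\Lie E$ of Lie algebras. As $\g$ is perfect, $s(\g)$ is the derived algebra of $\Lie E$. Hence $s(\g)$ is stable under the adjoint representation of $E$, and $s$ is $\Gamma$-equivariant.

Define $\chi\colon\g\to k$ by
$$s(y)^{[p]}=s(y^{[p]})+\chi(y)z .$$
By Jacobson's formula, $\chi$ is additive and $\chi(cy)=c^p\chi(y)$. Thus $\chi(y)=\chi'(y^{(p)})$ for a linear form $\chi'\in\g^*$, where $y^{(p)}$ is obtained by raising the entries of $y$ to the $p$-th power.

These formulas remain valid after extending scalars to any commutative $k$-algebra $B$. For $\gamma\in\Gamma(B)$, equivariance of $s$ gives $\chi(\Ad(\gamma)y)=\chi(y)$. We also have
$$(\Ad(\gamma)y)^{(p)}=\Ad(F(\gamma))\,y^{(p)} .$$
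So $\chi'$ is fixed by $F(\gamma)$. Since $F\colon\Gamma\to\Gamma'$ is faithfully flat, $\chi'$ is $\Gamma'$-invariant. By Lemma \ref{invariants} it is zero.

Therefore $s(\g)$ is a restricted subalgebra. It is the Lie algebra of a normal subgroup $K\subset E$ of height one, which maps isomorphically onto $\GG_1$. Then $E$ is the pull-back of the central extension $E/K$ of $\Gamma'$, and this splits by Lemma \ref{splitprime}. \qed

Propositions \ref{necessary} and \ref{out}, together with Lemmas \ref{autom} and \ref{split}, give the first theorem of the Introduction.

\begin{theorem}\label{main}
Let ${\rm char}(k)>0$. A group is isomorphic to $BQ(k,H)$ for some finite-dimensional Hopf algebra $H$ if and only if it is isomorphic to $G(k)$ for some linear algebraic group $G$. In that case $H$ can be chosen cocommutative, with
$$BM(k,H,1\otimes1)=H^2_L(H)=H^2_L(H^*)=1 .$$
\end{theorem}

Passing to the double of $H$, we see that every linear algebraic group is also the Brauer group $BM$ of a factorizable Hopf algebra.

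\begin{example}{\rm
If $\fa$ has zero multiplication, then $BQ(k,k\Gamma)\cong GL_d(k)$.

Now let $\fa$ have a basis $a,b$ with $a^2=a+b$, $ab=b$ and $ba=b^2=0$. An automorphism preserves the left annihilator $kb$ and fixes the idempotent $a$ of the quotient. So it has the form $a\mapsto a+tb$, $b\mapsto sb$. The first relation forces $s=1$, and every $t$ is allowed. Hence $BQ(k,k\Gamma)$ is the additive group of $k$.}
\end{example}

\section{Finite groups}\label{finite}

In this Section $k$ has any characteristic. Let $M$ be the Mathieu group $M_{11}$. It is simple of order $7920$, its outer automorphism group and its Schur multiplier are trivial, and it acts sharply $4$-transitively on a set $Y$ with $11$ elements \cite{Atlas}.

Let $G=\{1,g_1,\dots,g_m\}$ be a finite group, and put $I=G\times\{0,\dots,m+2\}$. Let $\J$ be the family of subsets of $I$ consisting of
$$J_{g,i}=\{(g,0),\dots,(g,i)\}\quad(0\le i\le m+2),\qquad \{(g,i),(gg_i,0)\}\quad(1\le i\le m),$$
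for all $g\in G$.

\begin{lemma}\label{frucht}
The permutations of $I$ preserving $\J$ are the left translations by elements of $G$.
\end{lemma}
\pf The members of $\J$ with $m+3$ elements are the columns $J_{g,m+2}$. The members contained in such a column are the $J_{g,i}$, and they form a maximal chain. So a permutation preserving $\J$ has the form $(g,i)\mapsto(\pi(g),i)$. It preserves the remaining members if and only if $\pi(gg_i)=\pi(g)g_i$ for all $g$ and $i$. \qed

The group $P=M^I$ acts transitively on $\Omega_J=Y^J$ for each $J\in\J$, and faithfully on the disjoint union $\Omega$ of these sets. We define the finite group
\begin{equation}\label{wreath}
\Gamma=M^\Omega\rtimes P,
\end{equation}
where $P$ permutes the coordinates. The group $G$ acts on $I$ and on $\Omega$, hence on $\Gamma$.

\begin{lemma}\label{finiteout}
The group $\Gamma$ satisfies {\rm(N)}, {\rm(S)} and {\rm(M)}, and the action of $G$ gives an isomorphism $G\cong\Out(\Gamma)$.
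\end{lemma}
\pf The subgroup $M^\Omega$ has trivial centralizer in $\Gamma$, and it is a product of non-abelian minimal normal subgroups. So it is the socle of $\Gamma$, and (N) holds. The groups $M^\Omega$ and $P$ have $H_1=H_2=0$ with integral coefficients. By the Hochschild--Serre spectral sequence the same is true for $\Gamma$. This gives (S).

An automorphism of $\Gamma$ preserves the socle and is determined by its restriction to it. Since $\Out(M)=1$, we have $\Aut(M^\Omega)=M^\Omega\rtimes\Sym(\Omega)$. Therefore
$$\Out(\Gamma)=N_{\Sym(\Omega)}(P)/P .$$
Let $\nu$ normalize $P$. After multiplying by an element of $P$, we may assume that it acts on $P=M^I$ by a permutation of $I$. The factors of $P$ acting non-trivially on the orbit $\Omega_J$ are exactly those indexed by $J$, so this permutation preserves $\J$. By Lemma \ref{frucht}, after multiplying by an element of $G$, we may assume that $\nu$ centralizes $P$.

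Then $\nu$ preserves each $\Omega_J$. The point stabilizers of $M$ on $Y$ are self-normalizing, and so are those of $P$ on $\Omega_J$. Hence $\nu=1$, and $G$ maps onto $\Out(\Gamma)$.

Finally, an element $g\neq1$ permutes the simple factors of the quotient $P$ non-trivially. So it moves a non-trivial irreducible representation of one of these factors. This proves that $g$ is not inner, and it proves (M). \qed

Proposition \ref{out} now yields the following result.

\begin{theorem}\label{groups}
For every finite group $G$ there is a finite group $\Gamma$ such that, over every algebraically closed field $k$,
$$BQ(k,k\Gamma)\cong G,\qquad BM(k,k\Gamma,1\otimes1)=H^2_L(k\Gamma)=H^2_L((k\Gamma)^*)=1 .$$
\end{theorem}

\section{Comparison with bi-Galois objects and partial dualizations}\label{comparison}

In this Section ${\rm char}(k)=0$. For a Hopf algebra $H$, let $\C$ be its category of left comodules. We say that a $\C$-module category is of {\em coideal type} if it is equivalent to $\C_K$ for a left coideal subalgebra $K\subset H$. The regular module category $\C=\C_k$ and the fibre functor $\Vect=\C_H$ are of coideal type.

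Under the Morita equivalence between $\C$ and $\Rep H$, the category $\C_K$ corresponds to the category of representations of $K$. In particular, $\Vect$ corresponds to the regular module category over $\Rep H$. Each ingredient of $(*)$ therefore produces a module category of coideal type:
\begin{itemize}
\item the image of $\BiGal(H)$ in $BQ(k,H)$ fixes $\C$;
\item the image of $\BiGal(H^*)$ fixes $\Vect$;
\item a partial dualization maps the regular module category over $\Rep H$ to the category of representations of a factor of a Radford biproduct decomposition of $H$, which is a coideal subalgebra \cite{LP}.
\end{itemize}

\subsection{Exact factorizations}

Let $\Gamma=AB$ be an exact factorization of a finite group, so $A\cap B=1$. For a subgroup $L\subset\Gamma$, let $\M(L)=(\Vect_\Gamma)_{kL}$. The fusion category $\C$ of $kA$-bimodules in $\Vect_\Gamma$ is Morita equivalent to $\Vect_\Gamma$, and we use this to identify their module categories.

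Then $\M(A)$ is the regular $\C$-module category. The category $\M(B)$ corresponds to the category of $(kA,kB)$-bimodules in $\Vect_\Gamma$. This has a single simple object, so it is a fibre functor. Thus $\C$ is the category of comodules over a semisimple Hopf algebra $H(A,B)$ of dimension $|\Gamma|$, the bicrossed product attached to the factorization.

\begin{lemma}\label{factor}
If $\M(L)$ is of coideal type for $H(A,B)$, then $A$ and $B$ have conjugates $A'$ and $B'$ in $\Gamma$ such that
$$|L\cap A'|\cdot|L\cap B'|\ge|L| .$$
\end{lemma}
\pf Let $K$ and $K'$ be connected separable algebras in a fusion category, and let $W$ be a $(K,K')$-bimodule. It defines a module functor. The composite of this functor with its adjoint is the $K$-bimodule $W\otimes_{K'}W^*$, whose Frobenius--Perron dimension in the category of $K$-bimodules is
$$d(W)=\frac{\FP(W)^2}{\FP(K)\,\FP(K')} .$$
Hence $d$ depends only on the module functor, and it is preserved by Morita equivalences.

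Write $H=H(A,B)$ and let $\M(L)\simeq\C_K$ for a coideal subalgebra $K$. The $(k,K)$-bimodule $K$ has $d=\dim K$, and the $(K,H)$-bimodule $H$ has $d=\dim H/\dim K$. So in $\Vect_\Gamma$ there are a non-zero $(kA,kL)$-bimodule $W_1$ and a non-zero $(kL,kB)$-bimodule $W_2$ with
$$d(W_1)\,d(W_2)=|\Gamma| .$$
The support of $W_1$ contains a double coset, which has $|A||L|/|L\cap A'|$ elements for some conjugate $A'$ of $A$. Therefore $d(W_1)\ge|A||L|/|L\cap A'|^2$. In the same way, $d(W_2)\ge|L||B|/|L\cap B'|^2$ for some conjugate $B'$ of $B$. Multiplying these inequalities and using $|A||B|=|\Gamma|$ gives the statement. \qed

In an exact factorization, every conjugate of the first factor meets every conjugate of the second factor trivially. So the product of the two orders in Lemma \ref{factor} is always at most $|L|$. We shall arrange for this inequality to be strict.

\subsection{Example: factorizations of $M_{11}$}

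The group $M=M_{11}$ has the following two exact factorizations.
\begin{itemize}
\item $M=M_{10}\,C$. Here $M_{10}$ is a point stabilizer, of order $720$, and $C$ is a Sylow $11$-subgroup.
\item $M=Q\,D$. Here $Q$ is the stabilizer of an unordered pair, of order $144$, and $D$ is the normalizer of $C$. The group $D$ has order $55$ and acts regularly on the unordered pairs.
\end{itemize}
The orbits of $Q$ on $Y$ have sizes $2$ and $9$, and $D$ is transitive on $Y$. Hence for all conjugates $Q'$ of $Q$ and $D'$ of $D$ we have
\begin{equation}\label{strict}
|M_{10}\cap Q'|\cdot|M_{10}\cap D'|\le72\cdot5<720 .
\end{equation}

Let $G$ be a finite group and let $\Gamma$ be the group \eqref{wreath}. For $\omega\in\Omega$ we put
$$
(A_\omega,B_\omega)=\begin{cases}
(M_{10},C)&\text{if }\omega\in\Omega_{J_{1,0}},\\
(C,M_{10})&\text{if }\omega\in\Omega_{J_{1,1}},\\
(Q,D)&\text{otherwise.}
\end{cases}
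$$
This choice is constant on the orbits of $P$. So we obtain an exact factorization $\Gamma=AB$ with
$$A=\Bigl(\prod_\omega A_\omega\Bigr)\rtimes P,\qquad B=\prod_\omega B_\omega .$$

\begin{lemma}\label{notcoideal}
Let $g\in G$ with $g\neq1$. Then neither $\M(g(A))$ nor $\M(g(B))$ is of coideal type for $H(A,B)$.
\end{lemma}
\pf Let $L$ be $g(A)$ or $g(B)$. Then $L\cap M^\Omega=\prod_\omega L_\omega$, where $L_\omega$ is $A_{g^{-1}\omega}$ or $B_{g^{-1}\omega}$ respectively. Let $\bar L$ be the image of $L$ in $P$, so that $|L|=|\bar L|\prod_\omega|L_\omega|$.

The group $P$ normalizes $A$ and $B$. Hence any conjugates $A'$ of $A$ and $B'$ of $B$ are obtained by conjugating with elements of $M^\Omega$. They meet $M^\Omega$ in $\prod A'_\omega$ and $\prod B'_\omega$, where $A'_\omega$ and $B'_\omega$ are conjugates of $A_\omega$ and $B_\omega$ in $M$. Since $B'\subset M^\Omega$, we get
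$$|L\cap A'|\cdot|L\cap B'|\le|\bar L|\prod_\omega|L_\omega\cap A'_\omega|\cdot|L_\omega\cap B'_\omega| .$$
For every $\omega$, the corresponding factor is at most $|L_\omega|$.

Take $\omega\in\Omega_{J_{g,0}}$ if $L=g(A)$, and $\omega\in\Omega_{J_{g,1}}$ if $L=g(B)$. In both cases $L_\omega=M_{10}$. Since $g\ne1$, we also have $(A_\omega,B_\omega)=(Q,D)$. By \eqref{strict} the factor at $\omega$ is smaller than $|L_\omega|$. Thus $|L\cap A'|\cdot|L\cap B'|<|L|$ for all $A'$ and $B'$, and Lemma \ref{factor} applies. \qed

We can now prove the second theorem of the Introduction.

\begin{theorem}\label{exotic}
Let ${\rm char}(k)=0$. A group is isomorphic to $BQ(k,H)$ for some semisimple Hopf algebra $H$ if and only if it is finite. In that case $H$ can be chosen so that no non-trivial element of $BQ(k,H)$ maps $\C$ or $\Vect$ to a module category of coideal type.

For such an $H$, all Hopf automorphisms, lazy cocycles and bi-Galois objects of $H$ and of $H^*$ map to the identity of $BQ(k,H)$, and no non-trivial class is a partial dualization.
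\end{theorem}
\pf Finiteness is Proposition \ref{necessary}. Given a finite group $G$, let $H=H(A,B)$ be as above. Its comodule category is Morita equivalent to $\Vect_\Gamma$. By Proposition \ref{out} and Lemma \ref{finiteout},
$$BQ(k,H)\cong BQ(k,k\Gamma)\cong\Out(\Gamma)\cong G .$$
The elements of $G$ act through automorphisms of $\Gamma$. So the translates of $\C=\M(A)$ and $\Vect=\M(B)$ by non-trivial elements are the categories $\M(g(A))$ and $\M(g(B))$ with $g\ne1$. By Lemma \ref{notcoideal} they are not of coideal type. The remaining assertions follow from the list at the beginning of this Section. \qed

\begin{remark}{\rm
Theorem \ref{exotic} shows that $(*)$ fails for $H$ whenever $G\ne1$, even if the product is replaced by the subgroup generated by all its terms. The statement concerns the constructions attached to $H$ itself. After replacing $H$ by the Morita equivalent algebra $k\Gamma$, the same classes are given by automorphisms. So the theorem does not exclude decompositions that pass through other Hopf algebras with the same center.}
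\end{remark}

\end{document}
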